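\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Thresholding for stochastic mean curvature flow]{Sharp strong error bounds for a thresholding discretization of stochastic mean curvature flow with space-dependent noise}
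\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We approximate level-set mean curvature flow in dimension $d\ge2$, perturbed by finitely many space-dependent normal and transport noises, by a Merriman--Bence--Osher scheme with a random threshold. For time step $k$ and mesh size $h$, the uniform error in the level-set function is of order $\sqrt{k|\log k|}+h/\sqrt k$ in every moment. The estimate holds past singularities, and no method based on the same Brownian increments has a better rate in $k$. If one normal noise coefficient is positive and $h\le k$, the expected volume of the wrongly computed phase is $O(k^{1/2-\delta})$ for every $C^1$ initial front and all $\delta>0$. The proof uses a weak monotonicity property of the curvature operator, and the fact that the scheme preserves the contact structure of the noise.
\end{abstract}

\maketitle

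\section{Introduction}

Let $\T=\R^d/\mathbb Z^d$ with $d\ge2$, let $W=(W^1,\dots,W^m)$ be a standard Wiener process, and put $W^0_t=t$. We are interested in a front in $\T$, with outer normal $\nu$, whose normal velocity $V$ obeys
\begin{equation}\label{eq:front}
V\,\dd t=-\dv\nu\,\dd t+\sum_{i=0}^m\bigl(g_i(x)+b_i(x)\cdot\nu\bigr)\circ\dd W^i_t .
\end{equation}
Such fronts pinch off, merge and vanish. One therefore describes them as level sets of the solution of
\begin{equation}\label{eq:spde}
\dd u+\sum_{i=0}^m H_i(x,\nabla u)\circ \dd W^i_t=|\nabla u|\dv\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr)\dd t,\qquad u(0)=u_0,
\end{equation}
where $H_i(x,p)=g_i(x)|p|+b_i(x)\cdot p$. The drift is degenerate and singular, and the noise is nonlinear in $\nabla u$. The question we address is whether a numerical method for \eqref{eq:spde} can converge with a rate, on the whole probability space and beyond the first singular time.

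For constant $g_i$ and $b_i$, equation \eqref{eq:spde} belongs to the pathwise viscosity theory of Lions and Souganidis \cite{LS1,LS2,So}; see also \cite{DLN,SoY}. Transport noise is studied in \cite{Yip,CFO}, and a single space-dependent quadratic Hamiltonian in \cite{FGLS}. For space-dependent normal noise, smooth solutions of \eqref{eq:front} have been constructed up to a small random time by Xu and Zhou \cite{XZ}; see \cite{Yo} for a related planar model.

Numerical results are more restricted. Feng, Li and Prohl \cite{FLP} obtain strong rates for a finite element discretization of a regularized equation, for planar graphs and spatially constant noise. Seeger \cite{Se} proves convergence of monotone schemes for second-order pathwise equations with $x$-independent Hamiltonians. His error estimate, of order $(h|\log h|)^{1/3}$, concerns first-order equations only. We know of no rate for \eqref{eq:spde} that holds past singularities, even for constant noise, and of no convergent scheme for several space-dependent normal noises.

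Our method is a variant of the thresholding scheme of Merriman, Bence and Osher \cite{MBO}. Without noise, that scheme converges to the level-set flow \cite{Ev,BG}, and rates for smooth flows are given in \cite{Is,SwY}; see \cite{IK} for a related algorithm. A deterministic force may be imposed by shifting the threshold \cite{LSw}. Here the shift is of order one, since a Brownian increment is as large as the diffusion length. We show that the resulting fully discrete scheme converges with the best possible rate in time.

The analysis has a deterministic and a stochastic part. In the first, we surround each point of the exact phase by a convex body of small size $\rho$, and move these bodies along the characteristics of the noise. The distance to their union is then a supersolution of the heat equation, up to an error $C\rho$ that does not depend on the driving path (Lemma~\ref{lem:monotone}). This weak monotonicity property replaces all regularity assumptions on the front. The noise step of the scheme is a contact transformation, so it acts on the bodies without any error. What remains is to compare two flows of characteristics in a $C^2$ norm, which is a problem about an SDE with Lipschitz coefficients (Lemma~\ref{lem:char}).

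Several ingredients have precedents. The heat inequality for the distance to a mean curvature flow goes back to \cite{ESS}, and is used for numerical schemes in \cite{CN,CDM}. Test functions carried by stochastic characteristics are the basis of \cite{LS1}. Dilations with a variable radius appear in \cite{Caf}, and shifts along a transversal vector field in \cite{BLM}. That noise can prevent the fattening of a front was shown in examples in \cite{DLN,SoY}.

\section{Technical framework and main result}\label{sec:framework}

We fix $T>0$, and write $C$ for constants that do not depend on the discretization parameters. Sets and functions on $\T$ are identified with periodic ones on $\R^d$. We write $|E|$ for the volume in $\T$, $\B(x,r)$ for the open ball, $\hat p=p/|p|$, and $\cN$ for the standard normal distribution function. The data satisfy the following.
\begin{enumerate}
\item[(A.1)] The coefficients $g_i:\T\to\R$ and $b_i:\T\to\R^d$ are smooth. For each $i\ge1$, either $g_i\equiv0$ or $b_i\equiv0$.
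\item[(A.2)] The function $u_0:\T\to\R$ is $1$-Lipschitz.
\end{enumerate}
Thus normal and transport noises may both be present, and are driven by independent Wiener processes.

If $W$ is replaced by a continuous piecewise linear path $\omega$, then \eqref{eq:spde} becomes
\begin{equation}\label{eq:pde}
\partial_tu+\cH(t,x,\nabla u)=|\nabla u|\dv\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr),\qquad \cH=H_0+\sum_{i=1}^m\dot\omega^i(t)H_i .
\end{equation}
Time derivatives are always taken from the left. We use the following classical facts \cite{CGG,BSS,Gi}. For continuous data, \eqref{eq:pde} has a unique continuous viscosity solution, and the comparison principle holds. If $u$ is a solution and $\theta$ is continuous and nondecreasing, then $\theta(u)$ is a solution. The viscosity inequalities remain true for test functions that touch from earlier times only.

\begin{defi}
Let $W^\kappa$ be the piecewise linear interpolation of $W$ with mesh size $\kappa$, and let $u^\kappa$ solve \eqref{eq:pde} with $\omega=W^\kappa$ and $u^\kappa(0)=u_0$. We call $u$ the solution of \eqref{eq:spde} if $u^\kappa\to u$ in probability in $C([0,T]\times\T)$ as $\kappa\to0$.
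\end{defi}

The existence of this limit is part of our result. Pathwise viscosity solutions are stable under this approximation, so $u$ is the solution of Lions and Souganidis in the case of constant coefficients.

\subsection{Fully discrete scheme}
Let $t_n=nk$ with $k=T/J\le e^{-1}$, and put $n(t)=\lfloor t/k\rfloor$ and $\Delta_nW=W_{t_{n+1}}-W_{t_n}$. Let $I_h$ be the piecewise affine nodal interpolation on a triangulation of $\T$ into simplices of diameter at most $h$. We admit $h=0$, with $I_0$ the identity. For a measurable set $E\subset\T$ define
\[
w_E=\max\Bigl\{-1,\,\min\bigl\{1,\,-\sqrt{2k}\;\cN^{-1}\bigl(e^{k\Delta}\mathbf 1_E\bigr)\bigr\}\Bigr\}.
\]
The forcing enters through
\begin{equation}\label{eq:GB}
\begin{aligned}
G_n&=kg_0+\sum_{i=1}^m g_i\,\Delta_nW^i,\\
B_n&=kb_0-\frac k2\sum_{i=1}^m\bigl(g_i\nabla g_i+(b_i\cdot\nabla)b_i\bigr)+\sum_{i=1}^m b_i\,\Delta_nW^i .
\end{aligned}
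\end{equation}
For a level $\lambda\in\R$, the scheme starts from $v^0=I_hu_0-\lambda$ and reads
\begin{equation}\label{eq:scheme}
E^n=\{v^n\le0\},\qquad v^{n+1}=I_h\bigl[w_{E^n}\circ(\id-B_n)-G_n\bigr].
\end{equation}
We write $E^n_\lambda$ to show the level. For $h=0$ and $|G_n|<1$, this is thresholding with a random threshold:
\[
E^{n+1}=\Bigl\{x:\ \bigl(e^{k\Delta}\mathbf 1_{E^n}\bigr)\bigl(x-B_n(x)\bigr)\ge\cN\bigl(-G_n(x)/\sqrt{2k}\bigr)\Bigr\}.
\]
If the only forcing is $g_1\equiv\sqrt2$, the thresholds are independent and uniformly distributed. The last recursion is then the evolving set process \cite{MP} of a Gaussian random walk.

The discrete level-set function $U^n(x)$ is the infimum of all $\lambda\in[\min u_0,\max u_0]$ with $x\in E^n_\lambda$. We set $U^n(x)=\max u_0$ if there is no such level. Finally, let
\[
\eta=\sqrt{k|\log k|}+\frac h{\sqrt k}.
\]

\begin{mainthm}
Assume (A.1) and (A.2). Then the solution $u$ of \eqref{eq:spde} exists, and the following hold.
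\begin{enumerate}
\item[(i)] There is a random variable $R$, the same for all $u_0$, with $\|R\|_{L^\ell(\Omega)}\le C_\ell\,\eta$ for all $\ell<\infty$, such that almost surely
\begin{equation}\label{eq:sandwich}
\{u(t)\le\lambda-R\}\subset E^{n(t)}_\lambda\subset\{u(t)<\lambda+R\}
\end{equation}
for all $t\in[0,T]$ and $\lambda\in[\min u_0,\max u_0]$. In particular,
\[
\sup_{0\le t\le T}\bigl\|u(t)-U^{n(t)}\bigr\|_{L^\infty}\le R .
\]
\item[(ii)] Suppose that $\min g_1>0$, that $u_0\in C^1$, and that $\{u_0=0\}$ is nonempty and contains no critical point of $u_0$. Then for all $t\in(0,T]$ and $\delta>0$,
\[
\E\,\bigl|E^{n(t)}_0\,\triangle\,\{u(t)\le0\}\bigr|\le C_{t,\delta}\,\eta^{1-\delta}.
\]
\item[(iii)] Let $m=1$, $g_1\equiv1$, $g_0\equiv0$, $b_0\equiv b_1\equiv0$ and $u_0(x)=\dist(x_1,\mathbb Z)$. There is $c>0$ such that for small $k$, every random field $U$ that is a measurable function of $W_{t_1},\dots,W_{t_J}$ satisfies
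\[
\E\sup_{0\le t\le T}\|u(t)-U(t)\|_{L^\infty}\ge c\sqrt{k|\log k|}.
\]
\end{enumerate}
\end{mainthm}

For $h\le k$, the rate in (i) is therefore optimal, including the logarithm. We do not claim that the dependence on $h$ is optimal. An estimate like (ii) cannot be read off from (i) alone, because $\{u(t)=0\}$ could have positive volume; this is where $g_1>0$ is used.

Section~\ref{sec:continuous} proves the weak monotonicity of \eqref{eq:pde}. Section~\ref{sec:time} treats the two halves of one time step. Section~\ref{sec:full} combines these results, first on short time intervals and then on $[0,T]$.

\section{Stochastic mean curvature flow: The continuous case}\label{sec:continuous}

Let $\mathcal P=\R^d\times(\R^d\setminus\{0\})$. A \emph{field} is a map $F=(F^x,F^p):\mathcal P\to\R^{2d}$ that is periodic in $x$, with $F^x$ and $F^p$ positively homogeneous in $p$ of degrees $0$ and $1$. We write $|F|_j$ for its $C^j$ norm on $\{\frac12\le|p|\le2\}$. For fields $F$ and $f$ with $|f|_2\le\frac14$, the chain rule gives
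\begin{equation}\label{eq:comp}
|F\circ(\id+f)|_2\le C|F|_2,\qquad |F\circ(\id+f)-F|_2\le C|F|_3|f|_2 .
\end{equation}
A \emph{contact map} is a smooth map $\id+F:\mathcal P\to\mathcal P$, with $F$ a field, that preserves the one-form $\vartheta=p\cdot\dd x$.

The Hamiltonian vector field of $G(x)|p|+B(x)\cdot p$ is
\[
X[G,B]=\bigl(G\hat p+B,\ -|p|\nabla G-DB^{\top}p\bigr),
\]
and we put $X_i=X[g_i,b_i]$. The Hamiltonian is homogeneous of degree one, so Cartan's formula shows that the flow of $X[G,B]$ consists of contact maps. If $\|G\|_{C^1}+\|B\|_{C^1}\le\frac12$, we also define $\Lambda[G,B](x,p)=(x',p')$ by
\begin{equation}\label{eq:Lambda}
x'-B(x')-G(x')\hat p=x,\qquad p'=p-|p|\nabla G(x')-DB(x')^{\top}p .
\end{equation}
This is the symplectic Euler map. Differentiating the first relation and using $p\cdot\dd\hat p=0$ gives $p\cdot\dd x=p'\cdot\dd x'$, so it is a contact map. The normal shift $\Pi_r(x,p)=(x+r\hat p,p)$ is a contact map for every $r\in\R$.

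In this section, $u$ solves \eqref{eq:pde} for $t\ge s_0$, and $Z(t)=\{u(t)\le\lambda\}$ for a fixed level $\lambda$. We write $\Phi_t$ for the flow of $X_0+\sum_i\dot\omega^iX_i$ from time $s_0$ to time $t$.

\begin{lem}\label{lem:visc}
Let $t_*>s_0$ and $y_*\in Z(t_*)$.
\begin{enumerate}
\item[(i)] $\dist(y_*,Z(t))\to0$ as $t\uparrow t_*$.
\item[(ii)] Let $f$ be smooth near $(t_*,y_*)$ for $t\le t_*$, with $f(t,\cdot)\le0$ on $Z(t)$ there. If $f(t_*,y_*)=0$ and $q=\nabla f(t_*,y_*)\ne0$, then at $(t_*,y_*)$
\[
\partial_tf+\cH(t_*,y_*,q)\ge\Delta f-D^2f[\hat q,\hat q].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise there are $r\in(0,\frac14)$ and times $s<t_*$, arbitrarily close to $t_*$, with $u(s)>\lambda$ on $\overline{\B}(y_*,r)$. For a constant $A$ depending on $\omega$, the function $c\,(r^2-|y-y_*|^2-A(t-s))_+$ is a subsolution. For small $c>0$ it lies below the solution $(u-\lambda)_+$ at time $s$. If $A(t_*-s)<r^2$, comparison yields $u(t_*,y_*)>\lambda$, a contradiction.

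(ii) The functions $u_j=\min\{1,j(u-\lambda)_+\}$ are solutions. Minimize $u_j-f+|y-y_*|^4+(t_*-t)^2$ over a small backward cylinder on which $|f|<\frac12$. The minimum is nonpositive, so $u\le\lambda+1/j$ at the minimizers. Since $f\le0$ on $Z$, they converge to $(t_*,y_*)$. Now let $j\to\infty$ in the supersolution inequality.
\end{proof}

Next we show that a contact map close to a normal shift turns points into convex bodies. Fix $M\ge1$. We consider contact maps $\Psi$ such that
\begin{equation}\label{eq:near}
\bigl|\Psi-\id-\rho X[\alpha,\beta]\bigr|_2\le\eps_0\rho,\qquad 0<\rho\le\eps_0,
\end{equation}
for some function $\alpha\ge1$ and vector field $\beta$ on $\T$ with $\|\alpha\|_{C^4}+\|\beta\|_{C^4}\le M+1$.

\begin{lem}\label{lem:body}
There are $\eps_0,C_1>0$, depending only on $d$ and $M$, such that \eqref{eq:near} implies the following. For each $y$ there is a compact convex set $K(y)$ whose pairs (boundary point, outer normal vector) are exactly the points $\Psi(y,q)$, $q\neq0$. It satisfies
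\begin{equation}\label{eq:balls}
\overline\B\bigl(y+\rho\beta(y),(\alpha(y)-\tfrac12)\rho\bigr)\subset K(y)\subset\overline\B\bigl(y+\rho\beta(y),(\alpha(y)+\tfrac12)\rho\bigr).
\end{equation}
Moreover, the relation $\Psi(y,Q(y,p))=(Y(y,p),p)$ defines smooth maps $Q$ and $Y$, and for $|p|=1$
\begin{equation}\label{eq:YQ}
\partial_yY^{\top}p=Q,\qquad \partial_pY^{\top}p=0,\qquad |Q-p|+|\partial_yY-I|+|\partial_y^2Y|\le C_1\rho .
\end{equation}
\end{lem}

\begin{proof}
The homogeneous map $q\mapsto\Psi^p(y,q)$ differs from the identity by a map with Lipschitz constant $C\rho$. It is thus a diffeomorphism of $\R^d\setminus\{0\}$, and its inverse satisfies $Q=p+O(\rho)$ in $C^2$. By \eqref{eq:near},
\begin{equation}\label{eq:Yexp}
Y(y,p)=y+\rho\bigl(\alpha(y)\hat p+\beta(y)\bigr)+O(\eps_0\rho)\qquad\text{in }C^2 .
\end{equation}
This gives the inequality in \eqref{eq:YQ}. The two identities express the invariance of $\vartheta$, namely $p\cdot\dd Y=Q\cdot\dd y$.

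It follows that $S=p\cdot Y$ satisfies $\partial_pS=Y$. The Hessian $\partial_p^2S=\partial_pY$ annihilates $p$. By \eqref{eq:Yexp} it is at least $\rho/2$ on $p^\perp$ when $|p|=1$ and $\eps_0$ is small. So $S(y,\cdot)$ is the support function of a convex body $K(y)$, and $Y(y,p)$ is its only boundary point with outer normal $p$. Finally, \eqref{eq:balls} follows from \eqref{eq:Yexp}.
\end{proof}

We decrease $\eps_0$ so that $C_1\eps_0\le\frac14$ and $\eps_0\le\frac14$. The next lemma is the weak monotonicity property. The constant $L$ in it does not depend on $\omega$.

\begin{lem}\label{lem:monotone}
There is $L=L(d,M)$ with the following property. Let $\Gamma$ be a contact map, let $s_0\le s_1<s_2$, and set
\[
\Psi_t=\Gamma\circ\Pi_{-L\rho(t-s_0)}\circ\Phi_t^{-1}.
\]
Suppose that for all $t\in[s_1,s_2]$ we have $|\Phi_t-\id|_3\le\eps_0$, and that $\Psi_t$ satisfies \eqref{eq:near} for some $\alpha_t,\beta$. Let $K_t(y)$ be the corresponding bodies, and let
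\[
D(t,x)=\inf_{y\in Z(t)}\dist\bigl(x,K_t(y)\bigr)\in[0,\infty].
\]
\begin{enumerate}
\item[(D1)] $D$ is lower semicontinuous, and $\limsup_{s\uparrow t}D(s,x)\le D(t,x)$ for $t>s_1$.
\item[(D2)] Let $t_*>s_1$ and $\rho/4\le D(t_*,x_*)\le2\rho$. If a smooth function $\varphi$ satisfies $\varphi\le D$ near $(t_*,x_*)$ for $t\le t_*$, with equality at that point, then
\[
|\nabla\varphi|=1\quad\text{and}\quad\partial_t\varphi-\Delta\varphi\ge\rho\qquad\text{at }(t_*,x_*).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The set $Z$ is closed in space-time, and $K_t(y)$ is continuous in $(t,y)$. Together with Lemma~\ref{lem:visc}\,(i), this gives (D1). We prove (D2) in two steps.

\textbf{1.} We compute the velocity of the bodies. Fix $(y,q)$ and write $z(t)=\Phi_t^{-1}(y,q)=(\tilde x,\tilde q)$. Differentiate $\Phi_t(z(t))=(y,q)$ and use the invariance of $\vartheta$. This gives
\[
\vartheta(\dot z)=-q\cdot\partial_p\cH(t,y,q)=-\cH(t,y,q).
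\]
The maps $\Gamma$ and $\Pi_r$ preserve $\vartheta$, and $\vartheta(\partial_r\Pi_rz)=|\tilde q|$. Therefore
\[
\vartheta\bigl(\partial_t\Psi_t(y,q)\bigr)=-\cH(t,y,q)-L\rho|\tilde q|.
\]
Since $\Psi^x_t=Y_t(y,\Psi^p_t)$ and $\partial_pY_t^\top p=0$, the left side equals $p\cdot\partial_tY_t(y,p)$ at $p=\Psi_t^p(y,q)$. For $|p|=1$ we have $|\tilde q|\ge\frac12$, and so
\begin{equation}\label{eq:speed}
p\cdot\partial_tY_t(y,p)\le-\cH\bigl(t,y,Q_t(y,p)\bigr)-\tfrac12L\rho .
\end{equation}

\textbf{2.} Put $D_*=D(t_*,x_*)$. There are $y_*\in Z(t_*)$ and a unit vector $p$ with $x_*=Y_*+D_*p$, where $Y_*=Y_{t_*}(y_*,p)$. The function $\varphi(t_*,\cdot)$ touches $|\cdot-Y_*|$ from below at $x_*$. Hence $\nabla\varphi=p$ and $D^2\varphi[p,p]\le0$ there.

Let $q=Q_{t_*}(y_*,p)$. By \eqref{eq:YQ} there is a rotation $A$ with $A\hat q=p$ and $|A-I|\le C\rho$. Define
\[
x(y)=x_*+A(y-y_*),\qquad \xi(t,y)=x(y)-Y_t(y,p),\qquad f(t,y)=\varphi(t,x(y))-|\xi(t,y)| .
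\]
For $y\in Z(t)$ we have $D(t,x(y))\le|\xi(t,y)|$, so $f\le0$ on $Z$ near $(t_*,y_*)$. At that point $f=0$, $\xi=D_*p$, and
\[
\nabla f=\partial_yY^\top p=q,\qquad \partial_tf=\partial_t\varphi+p\cdot\partial_tY .
\]
By \eqref{eq:YQ}, $|\partial_y\xi|+|\partial_y^2\xi|\le C\rho$. Since $D_*\ge\rho/4$, the Hessian of $|\xi|$ is bounded by $C(\rho^2/D_*+\rho)\le C\rho$. It follows that
\[
\Delta f-D^2f[\hat q,\hat q]\ge\Delta\varphi-D^2\varphi[p,p]-C_2\rho\ge\Delta\varphi-C_2\rho,
\]
with $C_2=C_2(d,M)$. We insert this and \eqref{eq:speed} into Lemma~\ref{lem:visc}\,(ii). The terms containing $\cH$ cancel, and we obtain
\[
\partial_t\varphi-\tfrac12L\rho\ge\Delta\varphi-C_2\rho .
\]
Take $L=2(C_2+1)$.
\end{proof}

\section{Semi-discrete scheme (in time) and its bounds}\label{sec:time}

We begin with the diffusion and thresholding step. Put $\varsigma=1/(8d)$.

\begin{lem}\label{lem:heat}
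There is $\eps_1=\eps_1(d)>0$ with the following property. Let $\rho\le\eps_1$ and $\sqrt{k|\log k|}\le\eps_1\rho$. For $t\in[0,k]$, let $D(t,\cdot)$ be the distance to a periodic closed set, and suppose that $D$ satisfies {\rm(D1)} and {\rm(D2)} on $[0,k]$. Let $E\supset\{D(0,\cdot)<\rho\}$ be measurable. Then:
\begin{enumerate}
\item[(i)] $D(t,x)\le3\rho/8$ implies $D(0,x)\le\rho/2$;
\item[(ii)] $D(k,x)\le(1+\varsigma)\rho$ implies $w_E(x)\le\max\{D(k,x)-\rho,\,-\varsigma\rho\}-\rho k/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D(0,x)>\rho/2$, and put $a(t)=\rho/2-\rho t/(8k)$. Suppose that $D(t,x)\le a(t)$ for some $t\le k$. By (D1) there is a first such time $t_*>0$, and $D(t_*,x)=a(t_*)$.

Then $\varphi(t,x')=a(t)-|x'-x|$ lies below $D$ for $t\le t_*$. Take $x_*$ at distance $\rho/8$ from $x$, on a shortest segment from $x$ to $\{D(t_*,\cdot)=0\}$. At $(t_*,x_*)$ we have $\varphi=D\in[\rho/4,3\rho/8]$. So (D2) gives
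\[
-\frac{\rho}{8k}+\frac{8(d-1)}\rho\ge\rho ,
\]
which is false for small $\eps_1$.

(ii) Let $\mu(t)=e^{t\Delta}\mathbf 1_E$, $\sigma=\sqrt{2t}$ and $\theta=2d\exp(-\rho^2/(16dk))$. We claim that for all $\rho'\in(0,\rho)$ and $c>0$,
\begin{equation}\label{eq:claim}
\cN\Bigl(\frac{\rho'+\rho t-D}{\sigma}\Bigr)-\mu-ct\le\theta\qquad\text{on }(0,k]\times\T .
\end{equation}
The left side is upper semicontinuous. Its upper limit at any point $(0,x)$ is nonpositive. Indeed, if $D(0,x)<\rho$, then $x$ is interior to $E$ and $\mu\to1$; otherwise the first term tends to $0$.

The inequality \eqref{eq:claim} holds where $D\ge2\rho$, by the Gaussian tail bound. It also holds where $D\le3\rho/8$, because there $\B(x,\rho/2)\subset E$ by (i), and so $\mu\ge1-\theta$.

If \eqref{eq:claim} fails, its left side thus has a maximum $\theta'>\theta$ at a point $(t_*,x_*)$ with $t_*>0$ and $3\rho/8<D<2\rho$. Near this point, define a smooth function $\varphi$ by
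\[
\cN(\xi)=\mu+ct+\theta',\qquad \xi=\frac{\rho'+\rho t-\varphi}{\sigma}.
\]
It touches $D$ from below. Using $\cN''(\xi)=-\xi\cN'(\xi)$ and (D2), we find at $(t_*,x_*)$ that
\[
c=(\partial_t-\Delta)\cN(\xi)=\cN'(\xi)\Bigl[\frac{\rho-\partial_t\varphi+\Delta\varphi}{\sigma}+\frac{\xi}{\sigma^2}\bigl(|\nabla\varphi|^2-1\bigr)\Bigr]\le0 .
\]
This contradiction proves \eqref{eq:claim}.

Now let $c\downarrow0$ and $\rho'\uparrow\rho$, and take $t=k$. With $s=\max\{D(k,x)-\rho,-\varsigma\rho\}$, we have $|s|\le\varsigma\rho$ and
\[
\mu(k,x)\ge\cN\bigl((\rho k-s)/\sigma\bigr)-\theta .
\]
The interval between $(\rho k/2-s)/\sigma$ and $(\rho k-s)/\sigma$ has length at least $k$, and lies in $\{|\xi|\le2\varsigma\rho/\sigma\}$. On it, $\cN'\ge(2\pi)^{-1/2}\exp(-\rho^2/(32dk))$. Since $\rho^2/k\ge|\log k|/\eps_1^2$, this lower bound exceeds $\theta/k$ for small $\eps_1$. Hence $\mu(k,x)\ge\cN((\rho k/2-s)/\sigma)$, which gives (ii).
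\end{proof}

We turn to the noise step. Let $\Phi_{s,t}$ be the stochastic flow of $\dd z=\sum_{i=0}^mX_i(z)\circ\dd W^i$, and let $\Phi^\kappa_{s,t}$ be the flow driven by $W^\kappa$. In the coordinates $(x,\hat p,\log|p|)$, the $X_i$ are smooth vector fields that depend only on the compact variables $(x,\hat p)$. So the Wong--Zakai theorem for flows applies (see \cite[\S5.7]{Ku} and \cite[Chs.~11, 13, 17]{FV}). It states that for each $s$,
\begin{equation}\label{eq:WZ}
\sup_{s\le t\le T}\bigl|\Phi^\kappa_{s,t}-\Phi_{s,t}\bigr|_3\to0\qquad\text{in probability as }\kappa\to0 .
\end{equation}

Let $\mathfrak h$ be the Hilbert space of fields whose restriction to $\T\times\mathbb S^{d-1}$ belongs to $H^{d+3}$. By the Sobolev embedding we may scale its norm so that $|f|_3\le\|f\|$. For a smooth field $X$, the map $f\mapsto X\circ(\id+f)$ is bounded and Lipschitz on the ball $\{\|f\|\le\frac12\}$, with constants $C|X|_{d+4}$.

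Fix a Lipschitz function $\chi:\mathfrak h\to[0,1]$ that equals $1$ for $\|f\|\le\frac14$ and $0$ for $\|f\|\ge\frac12$. Set
\[
\widetilde X_0=X_0+\tfrac12\sum_{i\ge1}DX_i\,X_i,\qquad \widetilde X_i=X_i\ \ (i\ge1),\qquad V_i(f)=\chi(f)\,\widetilde X_i\circ(\id+f).
\]
Given a starting index $n_0$, let $f_t$ solve the It\^o equation
\begin{equation}\label{eq:f}
\dd f_t=\sum_{i=0}^mV_i(f_t)\,\dd W^i_t,\qquad f_{t_{n_0}}=0 .
\end{equation}
Its coefficients are bounded and Lipschitz. Evaluation at points shows that $\id+f_t=\Phi_{t_{n_0},t}$ until $\|f_t\|$ first exceeds $\frac14$.

The discrete characteristics are
\[
\Lambda_n=\Lambda[G_n,B_n],\qquad \Lambda^n=\Lambda_{n-1}\circ\dots\circ\Lambda_{n_0},\qquad\Lambda^{n_0}=\id .
\]
For $n_0<n_1\le J$, let $\cI(n_0,n_1)$ be the set of pairs $(n,t)$ with $n_0\le n\le n_1$, $t_n\le t\le t_{n+1}$ and $t\le t_{n_1}$.

\begin{lem}\label{lem:char}
There is a random variable $\fd=\fd(n_0)\ge0$, determined by the increments of $W$ after $t_{n_0}$, such that
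\[
\|\fd\|_{L^\ell(\Omega)}\le C_\ell\sqrt{k|\log k|}\qquad(\ell<\infty),
\]
and the following holds. Suppose that $\fd\le\frac1{32}$, and that $\|f_t\|\le a\le\frac18$ for $t_{n_0}\le t\le t_{n_1-1}$. Then for all $(n,t)\in\cI(n_0,n_1)$,
\[
\|G_n\|_{C^2}+\|B_n\|_{C^2}\le\fd,\qquad |\Phi_{t_{n_0},t}-\id|_3\le a+2\fd,\qquad |\Lambda^n-\Phi_{t_{n_0},t}|_3\le\fd .
\]
\end{lem}

\begin{proof}
Choose $C_0$ such that $\|G_n\|_{C^2}+\|B_n\|_{C^2}\le\zeta_n:=C_0(k+|\Delta_nW|)$. For $\zeta_n\le\frac14$, the map $\Lambda_n$ depends smoothly on $(k,\Delta_nW)$. By \eqref{eq:Lambda}, its term of second order in $\Delta_nW$ is
\[
\sum_{i,j\ge1}Z_{ij}\,\Delta_nW^i\Delta_nW^j,\qquad Z_{ij}=D_xX_i\,\partial_pH_j .
\]
Moreover,
\[
Z_{ii}-\tfrac12DX_i\,X_i=\tfrac12\bigl(D_xX_i\,\partial_pH_i+D_pX_i\,\partial_xH_i\bigr)
\]
is the Hamiltonian vector field of $\frac12\partial_xH_i\cdot\partial_pH_i$. By (A.1), this Hamiltonian equals $\frac12(g_i\nabla g_i+(b_i\cdot\nabla)b_i)\cdot p$. It is cancelled by the correction in \eqref{eq:GB}. Taylor's formula therefore gives
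\begin{equation}\label{eq:taylor}
\Lambda_n-\id=\sum_{i=0}^m\widetilde X_i\,\Delta_nW^i+\sum_{i,j\ge1}Z_{ij}\bigl(\Delta_nW^i\Delta_nW^j-k\delta_{ij}\bigr)+r_n,
\end{equation}
with $|r_n|_{d+4}\le C(|\Delta_nW|^3+k|\Delta_nW|+k^2)$. Put $r_n=0$ if $\zeta_n>\frac14$, and denote the right side of \eqref{eq:taylor} by $F_n$. Define
\[
f^{n_0}=0,\qquad f^{n+1}=f^n+\chi(f^n)\,F_n\circ(\id+f^n).
\]

This is the Euler scheme for \eqref{eq:f} with two perturbations. The terms with $Z_{ij}$ are martingale differences of size $k$ in $L^\ell$, and those with $r_n$ have size $k^{3/2}$. The maximal partial sums of both are $O(\sqrt k)$ in $L^\ell$. The Burkholder--Davis--Gundy inequality and Gronwall's lemma thus give
\[
\bigl\|\max_{n}\|f^n-f_{t_n}\|\bigr\|_{L^\ell}\le C_\ell\sqrt k .
\]
The coefficients of \eqref{eq:f} are bounded, so for all $\ell'\ge2$
\[
\E\sup_{t_n\le t\le t_{n+1}}\|f_t-f_{t_n}\|^{\ell'}+\E\,\zeta_n^{\ell'}\le(C\ell'k)^{\ell'/2}.
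\]
Sum over $n$ and take $\ell'=\max\{2,\ell,\log J\}$. This proves the moment bound for
\[
\fd=\max_{n_0\le n\le J}\Bigl(\zeta_n+\sup_{t_n\le t\le t_{n+1}}\|f^n-f_t\|\Bigr).
\]
Under the hypotheses of the lemma, $\|f_t\|\le a+2\fd$ for $t\le t_{n_1}$, and $\|f^n\|\le a+3\fd\le\frac14$ for $n\le n_1$. No cut-off is active, so $\id+f_t=\Phi_{t_{n_0},t}$ and $\id+f^n=\Lambda^n$.
\end{proof}

\section{Space-time discretization and strong error estimate}\label{sec:full}

A \emph{discrete solution} is a sequence of continuous functions $v^n$ that obeys the recursion in \eqref{eq:scheme} with some measurable sets $\{v^n<0\}\subset E^n\subset\{v^n\le0\}$. This notion has the same symmetry as the equation:
\begin{enumerate}
\item[(S)] If $u$ solves \eqref{eq:pde} and $v^n$ is a discrete solution, then $-u$ and $-v^n$ have the same properties for the coefficients $(-g_i,b_i)$.
\end{enumerate}
Indeed, $w_{\T\setminus E}=-w_E$, and $B_n$ is unchanged. It is thus enough to prove one-sided inclusions.

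The first result is deterministic. Part (i) of the Main Theorem needs only the case $\beta=0$, $\gamma_t=0$.

\begin{thm}\label{thm:block}
For every $M\ge1$ there is $\eps=\eps(d,M)\in(0,\frac1{32}]$ with the following property. Let $u$, $Z(t)$ and $\Phi_t$ be as in Section~\ref{sec:continuous} with $s_0=t_{n_0}$, and let $v^n$ be a discrete solution. Let $\beta$ be a smooth vector field, and let $\gamma_t\ge0$ be smooth functions on $\T$, with $\gamma_{s_0}=0$ and $\|\gamma_t\|_{C^4}+\|\beta\|_{C^4}\le M$. Suppose that for all $(n,t)\in\cI(n_0,n_1)$,
\begin{gather}
\rho\le\eps,\qquad t_{n_1}-t_{n_0}\le\eps,\qquad \eta\le\eps\rho,\qquad |\Phi_t-\id|_3\le\eps,\label{eq:h1}\\
\|G_n\|_{C^2}+\|B_n\|_{C^2}\le\eps\rho,\qquad \bigl|\Lambda^n-\Phi_t-\rho X[\gamma_t,0]\bigr|_2\le\eps\rho .\label{eq:h2}
\end{gather}
If $\B(y+\rho\beta(y),3\rho)\subset\{v^{n_0}<0\}$ for all $y\in Z(t_{n_0})$, then
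\[
\B\bigl(y+\rho\beta(y),(\tfrac12+\gamma_t(y))\rho\bigr)\subset\{v^n<0\}\qquad\text{for all }(n,t)\in\cI(n_0,n_1),\ y\in Z(t).
\]
\end{thm}

\begin{proof}
\textbf{1.} With $L$ from Lemma~\ref{lem:monotone}, define the contact maps
\[
\Theta_t=\Lambda[2\rho,\rho\beta]\circ\Pi_{-L\rho(t-s_0)},\qquad \Psi^n_t=\Pi_{-\rho}\circ\Lambda^n\circ\Theta_t\circ\Phi_t^{-1}.
\]
In this step, errors are measured in $|\cdot|_2$, with constants that depend on $d$ and $M$. We use \eqref{eq:comp}, \eqref{eq:h1} and \eqref{eq:h2} to obtain, in turn,
\begin{align*}
\Theta_t&=\id+\rho X[2,\beta]+O(\eps\rho),\\
\Lambda^n\circ\Theta_t&=\Theta_t+(\Phi_t-\id)\circ\Theta_t+\rho X[\gamma_t,0]\circ\Theta_t+O(\eps\rho)\\
&=\Phi_t+\rho X[2+\gamma_t,\beta]+O(\eps\rho),\\
\Pi_{-\rho}\circ\Lambda^n\circ\Theta_t&=\Phi_t+\rho X[1+\gamma_t,\beta]+O(\eps\rho).
\end{align*}
The last line uses $\Pi_{-\rho}=\id-\rho X[1,0]$. Now compose with $\Phi_t^{-1}=\id+O(\eps)$. For small $\eps$, the map $\Psi^n_t$ satisfies \eqref{eq:near} with $\alpha=1+\gamma_t$.

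Let $K^n_t(y)$ and $D^n(t,x)$ be the corresponding bodies and distance functions. For $n<n_1$, Lemmas~\ref{lem:monotone} and~\ref{lem:heat} apply to $D^n$ on $[t_n,t_{n+1}]$. We show by induction that
\begin{equation}\label{eq:ind}
\{D^n(t_n,\cdot)<\rho\}\subset\{v^n<0\}\qquad(n_0\le n\le n_1).
\end{equation}
For $n=n_0$ this follows from \eqref{eq:balls} and the hypothesis. Once \eqref{eq:ind} is known, Lemma~\ref{lem:heat}\,(i) gives $K^n_t(y)\subset\{v^n<0\}$ for $y\in Z(t)$. The theorem then follows from \eqref{eq:balls}.

\textbf{2.} Assume \eqref{eq:ind} for some $n<n_1$. Write $D=D^n(t_{n+1},\cdot)$ and $\bar x=x-B_n(x)$. We claim that
\begin{equation}\label{eq:interp}
D(\bar x)\le\rho+G_n(x)\quad\Longrightarrow\quad v^{n+1}(x)<0 .
\end{equation}
Let $x_j$ be the vertices of a simplex that contains $x$; for $h=0$ take $x_j=x$. Then $|\bar x_j-\bar x|\le2h\le2\eps\rho$, so $D(\bar x_j)\le(1+\varsigma)\rho$. By Lemma~\ref{lem:heat}\,(ii),
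\[
v^{n+1}(x_j)\le\max\{D(\bar x_j)-\rho,\,-\varsigma\rho\}-G_n(x_j)-\rho k/2 .
\]
If $D(\bar x)\le(1-\varsigma/2)\rho$, all these values are negative for small $\eps$, and \eqref{eq:interp} follows.

Otherwise $D(\bar x_j)\ge(1-\varsigma)\rho$ for all $j$. Choose $z$ with $D(z)=0$ and $|\bar x-z|=D(\bar x)$, and put
\[
\psi(x')=|x'-B_n(x')-z|-\rho-G_n(x').
\]
Then $v^{n+1}(x_j)\le\psi(x_j)-\rho k/2$ and $\psi(x)\le0$. On the simplex we have $|D^2\psi|\le C/\rho$. Since $h\le\eps\rho\sqrt k$,
\[
v^{n+1}(x)\le\psi(x)+Ch^2/\rho-\rho k/2\le(C\eps^2-\tfrac12)\rho k<0 .
\]

\textbf{3.} Let $t=t_{n+1}$ and $y\in Z(t)$. Put $K=K^n_t(y)$ and $K'=K^{n+1}_t(y)+\overline\B(0,\rho)$, and define
\[
F(x)=\dist\bigl(x-B_n(x),K\bigr)-\rho-G_n(x).
\]
By Lemma~\ref{lem:body}, every boundary point $x'$ of $K'$ is the position component of
\[
\Pi_\rho\circ\Psi^{n+1}_t(y,q)=\Lambda_n\circ\Pi_\rho\circ\Psi^n_t(y,q)
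\]
for some $q$. Write $\Psi^n_t(y,q)=(Y,p)$. Then \eqref{eq:Lambda} says that
\[
x'-B_n(x')=Y+\bigl(\rho+G_n(x')\bigr)\hat p .
\]
Here $p$ is an outer normal of $K$ at $Y$, and $\rho+G_n>0$. Hence $F=0$ on $\partial K'$.

Wherever $F>0$, the distance in its definition is positive. There $F$ is differentiable, with $|\nabla F|\ge1-\eps\rho>0$. So $F$ has no positive interior maximum, and $F\le0$ on $K'$. Since $D\le\dist(\cdot,K)$, \eqref{eq:interp} gives $K'\subset\{v^{n+1}<0\}$. This is \eqref{eq:ind} for $n+1$.
\end{proof}

We now iterate over random time intervals. Let $\eps_*=\eps(d,1)$, and let $\Omega_\kappa$ be the event that
\[
|\Phi^\kappa_{t_n,t}-\Phi_{t_n,t}|_3\le k\qquad\text{for all }n\le J,\ t\in[t_n,T].
\]
By \eqref{eq:WZ}, $\P(\Omega_\kappa)\to1$ as $\kappa\to0$ with $k$ fixed.

\begin{thm}\label{thm:global}
For each $n_0<J$ there is a random variable $R_0\ge6\eta$, not depending on $\kappa$, with $\|R_0\|_{L^\ell(\Omega)}\le C_\ell\,\eta$ for all $\ell<\infty$. On $\Omega_\kappa\cap\{R_0\le\eps_*\}$ the following holds for every solution $\tilde u$ of \eqref{eq:pde} on $[t_{n_0},T]$ with $\omega=W^\kappa$, every level $\lambda$, and every discrete solution $v^n$. If
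\[
\B(y,R_0/2)\subset\{v^{n_0}<0\}\qquad\text{whenever }\tilde u(t_{n_0},y)\le\lambda,
\]
then $\{\tilde u(t)\le\lambda\}\subset\{v^{n(t)}<0\}$ for all $t\in[t_{n_0},T]$.
\end{thm}

\begin{proof}
Given $n_j<J$, start \eqref{eq:f} at $t_{n_j}$. Let $\tau_j$ be the time that its solution needs to reach the norm $\eps_*/4$, capped at $\eps_*/2$. Let $n_{j+1}$ be the first index $n$ such that $t_n\ge t_{n_j}+\tau_j$ or $n=J$. Let $N$ be the index with $n_N=J$.

The $t_{n_j}$ are stopping times. Conditionally on the past, $\tau_j$ has the law of a positive random variable $\tau$ that depends neither on $j$ nor on $k$. On $\{N>j\}$ we have $\tau_0+\dots+\tau_{j-1}\le T$. Hence for all $a>0$,
\[
\P(N>j)\le e^{aT}\bigl(\E e^{-a\tau}\bigr)^j .
\]
Since $\E e^{-a\tau}\to0$ as $a\to\infty$, all exponential moments of $N$ are bounded uniformly in $k$.

Put $\fd_*=\max_{j<N}\fd(n_j)$. The event $\{N>j\}$ is known at time $t_{n_j}$, so Lemma~\ref{lem:char} gives
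\[
\E\,\fd_*^\ell\le\sum_{j\ge0}\E\bigl[\mathbf 1_{\{N>j\}}\fd(n_j)^\ell\bigr]\le C_\ell\,\E[N]\,(k|\log k|)^{\ell/2}.
\]
Define $\rho_*=(\fd_*+\eta)/\eps_*$ and $R_0=6^N\rho_*$. The moment bound for $R_0$ follows from the Cauchy--Schwarz inequality.

On $\Omega_\kappa\cap\{R_0\le\eps_*\}$ we have $\fd_*+k\le\eps_*\rho_*\le\eps_*^2/6$. Apply Lemma~\ref{lem:char} with $a=\eps_*/4$. It shows that \eqref{eq:h1} and \eqref{eq:h2} hold on $[t_{n_j},t_{n_{j+1}}]$ for the flow $\Phi^\kappa_{t_{n_j},t}$, with $\gamma_t=0$ and $\rho=\rho_j:=6^{N-1-j}\rho_*$. Since $3\rho_0=R_0/2$ and $\rho_j/2=3\rho_{j+1}$, we may apply Theorem~\ref{thm:block} with $\beta=0$ successively for $j=0,\dots,N-1$.
\end{proof}

\subsection{Proof of Main Theorem}\hfill

\emph{Existence and part} (i). Apply Theorem~\ref{thm:global} with $n_0=0$, both to the given coefficients and to the reflected ones from (S). Let $R_0$ now denote the larger of the two random variables, and $\Omega_\kappa$ the intersection of the two events.

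We have $|I_hu_0-u_0|\le h<R_0/2$. If $u_0(y)\le\lambda-R_0$, then (A.2) gives $I_hu_0<\lambda$ on $\B(y,R_0/2)$, and likewise for the reflected problem. So on $\Omega_\kappa\cap\{R_0\le\eps_*\}$,
\begin{equation}\label{eq:sandk}
\{u^\kappa(t)\le\lambda-R_0\}\subset E^{n(t)}_\lambda\subset\{u^\kappa(t)<\lambda+R_0\}\qquad\text{for all }t\in[0,T],\ \lambda\in\R .
\end{equation}
The middle set does not depend on $\kappa$. Therefore $\|u^\kappa-u^{\kappa'}\|_{L^\infty}\le2R_0$ on $\Omega_\kappa\cap\Omega_{\kappa'}\cap\{R_0\le\eps_*\}$. For $h=0$, $R_0$ tends to zero in probability as $k\to0$. Hence $(u^\kappa)$ is a Cauchy family in probability, and the solution $u$ exists.

Return to general $k$ and $h$. Choose $\kappa_j\to0$ such that $u^{\kappa_j}\to u$ almost surely and $\sum_j\P(\Omega_{\kappa_j}^c)<\infty$. Passing to the limit in \eqref{eq:sandk} gives \eqref{eq:sandwich} with $R=2R_0$ on $\{R_0\le\eps_*\}$.

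On $\{R_0>\eps_*\}$ put $R=\sqrt d$. Then \eqref{eq:sandwich} is trivial, because $u$ takes its values in the interval $[\min u_0,\max u_0]$, of length less than $\sqrt d$. In both cases $R\le CR_0$, which gives the moment bound. The bound for $U^n$ follows from \eqref{eq:sandwich} and the definition of $U^n$.

\medskip
\emph{Part} (ii). We may assume $\delta<\frac14$. We first prove that
\begin{equation}\label{eq:layer}
\E\,\bigl|\{|u(t)|<\rho\}\bigr|\le C_{t,\delta}\,\rho^{1-\delta}\qquad(\rho>0).
\end{equation}
It suffices to consider small $\rho$. We use an auxiliary discrete solution with $h=0$, $v^0=u_0$ and $\rho^3/2\le k\le\rho^3$. Fix a grid point $\tau=t_{n_1}<t$ in $[\rho^{2\delta},2\rho^{2\delta}]$, and let $\kappa$ run through the values $k/j$, $j\in\mathbb N$.

\textbf{1.} Choose a smooth vector field $\beta$ with $\beta\cdot\nabla u_0\le-7$ on $\{u_0=0\}$. For small $\rho$, the inequality $u_0(y)\le\rho$ implies $u_0(y+\rho\beta(y))\le-4\rho$. This follows from (A.2) if $u_0(y)\le-(4+\|\beta\|_{L^\infty})\rho$, and from the mean value theorem otherwise. Thus
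\begin{equation}\label{eq:start}
\B\bigl(y+\rho\beta(y),3\rho\bigr)\subset\{v^0<0\}\qquad\text{whenever }u_0(y)\le\rho .
\end{equation}
Put $c_1=\|\beta\|_{L^\infty}/\min g_1$, and define
\[
W^\pm_s=W_s\pm c_1\rho\min\{s/\tau,1\}\,e_1,\qquad \gamma_s=c_1g_1\,s/\tau\quad(0\le s\le\tau).
\]
The $C^4$ norms of $\beta$ and $\gamma_s$ are bounded independently of $\rho$. Let $u^\kappa_\pm$ solve \eqref{eq:pde} with datum $u_0$ and the interpolated path $(W^\pm)^\kappa$. The scheme is still driven by $W$.

\textbf{2.} Let $f$ and $f^-$ solve \eqref{eq:f} from time $0$, driven by $W$ and $W^-$ respectively. Since $b_1\equiv0$, we have $V_1(0)=X[g_1,0]$. Hence for $s\le\tau$,
\[
f_s-f^-_s-\rho X[\gamma_s,0]=\sum_{i=0}^m\int_0^s\bigl(V_i(f)-V_i(f^-)\bigr)\dd W^i+\frac{c_1\rho}\tau\int_0^s\bigl(V_1(f^-)-V_1(0)\bigr)\dd s' .
\]
Write $\|\cdot\|_{\ell,\tau}$ for the $L^\ell(\Omega)$ norm of $\sup_{s\le\tau}\|\cdot\|$. The $V_i$ are bounded and Lipschitz, so the Burkholder--Davis--Gundy inequality gives, in turn,
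\begin{gather*}
\|f\|_{\ell,\tau}+\|f^-\|_{\ell,\tau}\le C_\ell\sqrt\tau,\qquad \|f-f^-\|_{\ell,\tau}\le C_\ell\,\rho,\\
\|f-f^--\rho X[\gamma,0]\|_{\ell,\tau}\le C_\ell\,\rho\sqrt\tau .
\end{gather*}
Here $\sqrt\tau\le2\rho^\delta$. Also, $\fd(0)$ and the variable $R_0$ of Theorem~\ref{thm:global}, started at $n_1$, have $L^\ell$ norms at most $C_\ell\rho^{5/4}$.

We apply Markov's inequality with large $\ell$, Lemma~\ref{lem:char}, and \eqref{eq:WZ}. The last also holds for $W^-$, whose law is equivalent to that of $W$. We find an event of probability at least $1-C\rho-o(1)$, as $\kappa\to0$, which is contained in $\Omega_\kappa\cap\{R_0\le\rho\}$, and on which \eqref{eq:h1} and \eqref{eq:h2} hold on $[0,\tau]$ for $\omega=(W^-)^\kappa$.

\textbf{3.} On this event, apply Theorem~\ref{thm:block} to $Z(s)=\{u^\kappa_-(s)\le\rho\}$, using \eqref{eq:start}. Since $\gamma_\tau\ge|\beta|$, it yields
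\[
\B(y,\rho/2)\subset\{v^{n_1}<0\}\qquad\text{for all }y\in Z(\tau).
\]
After time $\tau$, the paths $(W^-)^\kappa$ and $W^\kappa$ have the same increments. So Theorem~\ref{thm:global} gives $\{u^\kappa_-(t)\le\rho\}\subset\{v^{n(t)}<0\}$.

Now apply the same argument to the reflected problem (S), in which we write $(-g_1)\,\dd W^1$ as $g_1\,\dd(-W^1)$. It gives $\{u^\kappa_+(t)\ge-\rho\}\subset\{v^{n(t)}>0\}$, again outside an event of probability $C\rho+o(1)$. The two sets are then disjoint, so
\[
\E\,\bigl|\{u^\kappa_-(t)\le\rho\}\bigr|+\E\,\bigl|\{u^\kappa_+(t)\ge-\rho\}\bigr|\le1+C\rho+o(1).
\]
By the Cameron--Martin formula and Pinsker's inequality, the laws of $W^\pm$ and $W$ have total variation distance at most $C\rho/\sqrt\tau\le C\rho^{1-\delta}$. Up to this error we may replace $u^\kappa_\pm$ by $u^\kappa$. The left side then equals $1+\E\,|\{|u^\kappa(t)|\le\rho\}|$. Letting $\kappa\to0$, Fatou's lemma proves \eqref{eq:layer}.

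\textbf{4.} Return to the given $k$ and $h$, with $\eta<1$ without loss of generality, and put $\rho=\eta^{1-\delta}$. On $\{R<\rho\}$, \eqref{eq:sandwich} shows that the symmetric difference in (ii) is contained in $\{|u(t)|<\rho\}$. Its expected volume is thus at most
\[
C\rho^{1-\delta}+\P(R\ge\rho)\le C\eta^{1-2\delta}+C_\ell\,\eta^{\ell\delta}.
\]
Take $\ell\ge1/\delta$ and rename $\delta$.

\medskip
\emph{Part} (iii). We reduce the claim to the uniform approximation of a Brownian path, for which this barrier is classical; cf.\ \cite{HMR}. Let $\theta$ be the truncation to $[\frac18,\frac38]$. If $\sup_t|\omega(t)|<\frac18$, then $\theta(u_0(x)-\omega(t))$ solves \eqref{eq:pde}. By uniqueness, it is the truncation of the solution with datum $u_0$. At a point $x$ with $x_1=\frac14$ we conclude that
\[
u(t,x)=\tfrac14-W_t\quad\text{for all }t\le T\qquad\text{on }\{\sup_t|W_t|<\tfrac18\}.
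\]
Let $W^k$ interpolate $W$ linearly on the grid $(t_n)$. Then $W'=2W^k-W$ is a Wiener process with the same grid values, so it produces the same $U$. Let $\Omega'$ be the event that both $|W|$ and $|W'|$ stay below $\frac18$. The triangle inequality gives
\[
2\,\E\sup_{t\le T}\|u(t)-U(t)\|_{L^\infty}\ge\E\Bigl[\mathbf 1_{\Omega'}\max_{n<J}\bigl|(W-W')_{t_n+k/2}\bigr|\Bigr].
\]
The $J$ variables in the maximum are independent centred Gaussians with variance $k$. So the maximum exceeds $\sqrt{k|\log k|}$ with probability tending to one. Finally, $\P(\Omega')\to\P(\sup_{t\le T}|W_t|<\frac18)>0$ as $k\to0$. This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{BG} G.~Barles and C.~Georgelin, A simple proof of convergence for an approximation scheme for computing motions by mean curvature, \emph{SIAM J. Numer. Anal.} 32 (1995).

\bibitem{BLM} G.~Barles, O.~Ley and H.~Mitake, Short time uniqueness results for solutions of nonlocal and non-monotone geometric equations, \emph{Math. Ann.} 352 (2012).

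\bibitem{BSS} G.~Barles, H.~M.~Soner and P.~E.~Souganidis, Front propagation and phase field theory, \emph{SIAM J. Control Optim.} 31 (1993).

\bibitem{Caf} L.~A.~Caffarelli, A Harnack inequality approach to the regularity of free boundaries, Part I, \emph{Rev. Mat. Iberoamericana} 3 (1987).

\bibitem{CFO} M.~Caruana, P.~K.~Friz and H.~Oberhauser, A (rough) pathwise approach to a class of non-linear stochastic partial differential equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

\bibitem{CDM} A.~Chambolle, D.~De~Gennaro and M.~Morini, Elementary discrete diffusion/redistancing schemes for the mean curvature flow, arXiv:2506.05946.

\bibitem{CN} A.~Chambolle and M.~Novaga, Approximation of the anisotropic mean curvature flow, \emph{Math. Models Methods Appl. Sci.} 17 (2007).

\bibitem{CGG} Y.-G.~Chen, Y.~Giga and S.~Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, \emph{J. Differential Geom.} 33 (1991).

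\bibitem{DLN} N.~Dirr, S.~Luckhaus and M.~Novaga, A stochastic selection principle in case of fattening for curvature flow, \emph{Calc. Var. Partial Differential Equations} 13 (2001).

\bibitem{Ev} L.~C.~Evans, Convergence of an algorithm for mean curvature motion, \emph{Indiana Univ. Math. J.} 42 (1993).

\bibitem{ESS} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis, Phase transitions and generalized motion by mean curvature, \emph{Comm. Pure Appl. Math.} 45 (1992).

\bibitem{FLP} X.~Feng, Y.~Li and A.~Prohl, Finite element approximations of the stochastic mean curvature flow of planar curves of graphs, \emph{Stoch. PDE Anal. Comput.} 2 (2014).

\bibitem{FGLS} P.~K.~Friz, P.~Gassiat, P.-L.~Lions and P.~E.~Souganidis, Eikonal equations and pathwise solutions to fully non-linear SPDEs, \emph{Stoch. PDE Anal. Comput.} 5 (2017).

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

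\bibitem{Gi} Y.~Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{HMR} N.~Hofmann, T.~M\"uller-Gronbach and K.~Ritter, Step size control for the uniform approximation of systems of stochastic differential equations with additive noise, \emph{Ann. Appl. Probab.} 10 (2000).

\bibitem{Is} K.~Ishii, Optimal rate of convergence of the Bence--Merriman--Osher algorithm for motion by mean curvature, \emph{SIAM J. Math. Anal.} 37 (2005).

\bibitem{IK} K.~Ishii and M.~Kimura, Convergence of a threshold-type algorithm using the signed distance function, \emph{Interfaces Free Bound.} 18 (2016).

\bibitem{Ku} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LSw} T.~Laux and D.~Swartz, Convergence of thresholding schemes incorporating bulk effects, \emph{Interfaces Free Bound.} 19 (2017).

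\bibitem{LS1} P.-L.~Lions and P.~E.~Souganidis, Fully nonlinear stochastic partial differential equations, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998).

\bibitem{LS2} P.-L.~Lions and P.~E.~Souganidis, Fully nonlinear stochastic partial differential equations: non-smooth equations and applications, \emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998).

\bibitem{MBO} B.~Merriman, J.~K.~Bence and S.~J.~Osher, Motion of multiple junctions: a level set approach, \emph{J. Comput. Phys.} 112 (1994).

\bibitem{MP} B.~Morris and Y.~Peres, Evolving sets, mixing and heat kernel bounds, \emph{Probab. Theory Related Fields} 133 (2005).

\bibitem{Se} B.~Seeger, Approximation schemes for viscosity solutions of fully nonlinear stochastic partial differential equations, \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{So} P.~E.~Souganidis, Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence, arXiv:1809.01748.

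\bibitem{SoY} P.~E.~Souganidis and N.~K.~Yip, Uniqueness of motion by mean curvature perturbed by stochastic noise, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004).

\bibitem{SwY} D.~Swartz and N.~K.~Yip, Convergence of diffusion generated motion to motion by mean curvature, \emph{Comm. Partial Differential Equations} 42 (2017).

\bibitem{XZ} W.~Xu and S.~Zhou, Generalised stochastic curvature flow in $d\ge2$, and sharp interface limit for the stochastic Allen--Cahn equation with nonlinear diffusion, arXiv:2608.11695.

\bibitem{Yip} N.~K.~Yip, Stochastic motion by mean curvature, \emph{Arch. Rational Mech. Anal.} 144 (1998).

\bibitem{Yo} S.~Yokoyama, A stochastically perturbed mean curvature flow by colored noise, arXiv:1811.04265.

\end{thebibliography}

\end{document}
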